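\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The theorem of eight and the growth of test sets]{The triangular theorem of eight and the growth of test sets for quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
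Bosma and Kane showed that a weighted sum of triangular numbers is universal once it represents $1$, $2$, $4$, $5$ and $8$. They extended this to sums with cross terms of norm at most $m$, where a finite set $\cY_m$ replaces these five numbers. They proved $\max\cY_m\gg m^2$ and raised the question of its growth. We prove that
\[
\max\cY_m>\exp\bigl(m^{\kappa\log m/\log\log m}\bigr)
\quad\text{and}\quad
\#\cY_m\geq m^{\kappa\log m/\log\log m}
\]
for an absolute constant $\kappa>0$ and all large $m$. The same bounds hold for the representation of any set with bounded gaps. We also show that a computable upper bound for $\max\cY_m$ would decide the solvability of certain Pell equations in integers with restricted prime factors.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
The study of sums of the triangular numbers $T_x=x(x+1)/2$ goes back to Fermat's assertion on polygonal numbers, whose triangular case was settled by Gauss.

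\begin{theorem*}[Gauss, 1796]
Each nonnegative integer has the form $T_x+T_y+T_z$.
\end{theorem*}

\noindent
A polynomial {\it represents} the values it takes at integer points, and it is {\it universal} if these include all nonnegative integers. Liouville found the seven universal sums $aT_x+bT_y+cT_z$ in 1863. For positive definite quadratic forms, the 15-Theorem of Conway and Schneeberger (see \cite{Bh}) and the 290-Theorem of Bhargava and Hanke \cite{BH} reduce universality to a finite check, whatever the number of variables. Bosma and Kane \cite{BK} found the triangular counterpart.

\begin{theorem*}[Bosma--Kane]
A sum $b_1T_{x_1}+\dots+b_kT_{x_k}$ with positive integer coefficients is universal as soon as $1,2,4,5,8$ are among its values.
\end{theorem*}

\noindent
Kane \cite{Ka} studied the same question for other target sets. For weighted sums of generalized $r$-gonal numbers, Kane and Liu \cite{KL} showed that the range to be checked grows at most polynomially in $r$, and Kim and Park \cite{KP} showed that it grows linearly. Chan and Oh \cite{CO} proved that there are only finitely many classes of positive universal quadratic polynomials in three variables.

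\medskip\noindent
Our subject is the general finiteness theorem of \cite{BK}, of which the theorem of eight is the first case. A {\it triangular sum with cross terms} is a polynomial
\begin{equation}\label{eq:f}
f(x)=\sum_i b_iT_{x_i}+\sum_{i<j}c_{ij}(2x_ix_j+x_i+x_j)+C
\end{equation}
with $b_i,c_{ij},C\in\Z$, whose quadratic part is positive definite and whose least value at integer points is $0$. Put
\[
\mu(f):=C+\sum_{c_{ij}<0}|c_{ij}|.
\]
The {\it norm} $m_f$ of \cite[Section 4]{BK} is the least value of $\mu$ on the sums equivalent to $f$. We need only the inequality $m_f\leq\mu(f)$.

Let $\cZ$ be a set of positive integers. We call $\cY\subseteq\cZ$ a {\it test set for $\cZ$ in norm $m$} if every sum \eqref{eq:f} with $m_f\leq m$ that represents all of $\cY$ also represents all of $\cZ$.

\begin{theorem*}[Bosma--Kane]
Every $\cZ$ has a finite test set $\cY_m$ in each norm $m$. When $\cZ$ consists of all positive integers, necessarily $\max\cY_m\gg m^2$.
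\end{theorem*}

\noindent
For the positive integers one may take $\cY_0=\{1,2,4,5,8\}$, and the computations in \cite{BK} suggest that $8$ becomes $233$ when $m=1$. Bosma and Kane raise the question of how $\max\cY_m$ grows, and we know of no improvement on their quadratic bound. In view of the results for polygonal numbers one might expect polynomial growth. We show that the growth is not even exponential in a power of $m$.

We say that $\cZ$ has {\it gaps at most $d$} if any $d$ consecutive positive integers include an element of $\cZ$. The set of all positive integers is the case $d=1$.

\begin{theorem}\label{thm:main}
Let $\Phi(m):=m^{\kappa\log m/\log\log m}$, where $\kappa=10^{-8}$. Suppose that $\cZ$ has gaps at most $d$ and that $m$ is sufficiently large in terms of $d$. Then every test set for $\cZ$ in norm $m$ contains at least $\Phi(m)$ integers larger than $\exp(\Phi(m))$.
\end{theorem}

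\begin{corollary}
Fix $A>0$. For all large $m$, every test set $\cY_m$ for the positive integers in norm $m$ satisfies $\max\cY_m>\exp(m^A)$ and $\#\cY_m>m^A$.
\end{corollary}

\noindent
The proof is unconditional, and we have not tried to optimize $\kappa$. We do not obtain an upper bound for $\max\cY_m$, so its true order remains open. The next result shows what any explicit upper bound would have to accomplish.

\begin{theorem}\label{thm:eff}
Suppose that there is a computable function $\Psi$ such that, for each $m$, the set $\{1,\dots,\Psi(m)\}$ is a test set for the positive integers in norm $m$. Then there is an algorithm which decides, given $h\geq1$, whether
\[
2u^2-v^2=h
\]
has a solution in positive integers such that every prime factor of $u$ is $1,5,7$ or $11$ modulo $24$ and every prime factor of $v$ is $1$ modulo $3$.
\end{theorem}

\noindent
We know of no such algorithm.

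In Section \ref{sec:cross} we show that one sum with cross terms can imitate a whole family of ternary polynomials. Section \ref{sec:cosets} supplies ternary polynomials which represent one prescribed integer and miss another. In Section \ref{sec:norm} we state a more precise theorem, from which both results above are deduced in Section \ref{sec:proof}. All implied constants are absolute.

\section{Cross Terms}\label{sec:cross}
\noindent
The {\it truant} of a nonuniversal sum \eqref{eq:f} is the least positive integer that it does not represent. We write $f\oplus g$ for the sum of $f$ and $g$ in disjoint sets of variables. Clearly $\mu(f\oplus g)=\mu(f)+\mu(g)$, and $\mu(df)=d\mu(f)$ for $d\geq 1$.

Both constructions in this section rest on a device from \cite[Section 3]{BK}. A large coefficient of $T_x$ does not affect $\mu$, but it confines $x$ to $\{0,-1\}$ as far as small values are concerned. The first lemma is a variant of the argument given there.

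\begin{lemma}\label{lem:necessary}
Let $\cZ$ have gaps at most $d$, let $f$ have truant $\tau$, and let $m\geq d\mu(f)+d-1$. Then every test set for $\cZ$ in norm $m$ contains an integer $z$ with $d\tau\leq z<d(\tau+1)$.
\end{lemma}

\begin{proof}
Let $z$ be the least element of $\cZ$ with $z\geq d\tau$, so that $z<d(\tau+1)$. The sum
\[
(z+3)(T_x+T_y)+(2xy+x+y)+1=(x+y+1)^2+(z+1)(T_x+T_y)
\]
has $\mu=1$, and its values not exceeding $z$ are $0$ and $1$. Let $f_1$ be the direct sum of $df$ and $d-1$ copies of it. Then $f_1$ represents $0,\dots,d\tau-1$ but not $z$. By Gauss's theorem,
\[
f_1\oplus(z+1)(T\oplus T\oplus T)\oplus\bigoplus_{b=z+1}^{2z+1}bT
\]
also represents every integer larger than $z$, and it still misses $z$. This sum has $\mu\leq m$, and $z$ is the only element of $\cZ$ that it misses.
\end{proof}

\begin{proposition}\label{prop:union}
Let $J\geq2$, and let
\[
g_j(x)=\sum_{i=1}^3\bigl(a_ix_i^2+2l_{ij}x_i\bigr)+e_j\qquad(1\leq j\leq J)
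\]
be nonnegative on $\Z^3$, where $a_i>0$, $l_{ij}$ and $e_j$ are integers of absolute value at most $J$. Suppose that $N\geq1$ is the least nonnegative integer represented by none of the $g_j$. Then there is a triangular sum with cross terms $f$ with $\mu(f)\ll J^5$ whose truant $\tau$ satisfies
\[
(2J+1)N\leq\tau\leq(2J+1)N+J.
\]
\end{proposition}

\begin{proof}
Put $K=2J+1$. Take variables $\varepsilon_1,\dots,\varepsilon_J,\eta_1,\dots,\eta_J,\theta$, which for the moment range over $\{0,1\}$, and write $w=\sum\varepsilon_j$ and $r=\sum\eta_j$. Define
\begin{align*}
G&=g_1(x)+\sum_j\varepsilon_j\bigl(g_j(x)-g_1(x)\bigr)+28J^2w(w-1),\\
F&=KG+(2\theta-1)(w-1+r)+J.
\end{align*}
Each $g_j-g_1$ has degree at most one, with even coefficients of the $x_i$. So $F$ is a quadratic polynomial over $\Z$ in which every product of two distinct variables has an even coefficient. The absolute values of its coefficients have sum $O(J^5)$.

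If $w=1$, then $G$ is one of the $g_j$, and $(2\theta-1)r$ runs through $-J,\dots,J$. The values of $F$ with $w=1$ are therefore exactly the numbers $Kg_j(x)+s$ with $1\leq j\leq J$ and $0\leq s\leq K-1$. If $w=0$, then $G=g_1$ and $|w-1+r|\leq J$, so no new values arise.

Now let $w\geq2$. The polynomial $(1-w)g_1+\sum\varepsilon_jg_j$ has the form $\sum(a_ix_i^2+2l_ix_i)+e$ with $|l_i|,|e|\leq2wJ$. As $a_ix_i^2+2l_ix_i\geq-l_i^2$, we get
\[
G\geq14J^2w^2-12J^2w^2-2Jw>0.
\]
Moreover $1\leq w-1+r\leq K-2$. Hence $F>0$ and $F\not\equiv J\pmod K$.

Altogether, $F$ is nonnegative on $\Z^3\times\{0,1\}^{2J+1}$, takes each of the values $0,\dots,KN-1$ there, and does not take the value $KN+J$.

It remains to bring $F$ into the shape \eqref{eq:f}. Let $z_1,z_2,z_3$ be $x_1,x_2,x_3$, and let $z_4,\dots,z_k$ be the negatives of the other variables, so that these range over $\{0,-1\}$. Write
\[
F=\sum_{i}A_iz_i^2+2\sum_{i<j}c_{ij}z_iz_j+\sum_i\lambda_iz_i+C.
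\]
Put $c_{ji}=c_{ij}$ and $c_{0i}=\lambda_i-A_i-\sum_{j\geq1,\,j\neq i}c_{ij}$. With a new variable $z_0$ and an integer parameter $X$, set
\[
f_X=\sum_{i\geq1}2A_iT_{z_i}+\sum_{0\leq i<j}c_{ij}(2z_iz_j+z_i+z_j)+C+X\Delta,
\qquad \Delta=T_{z_0}+\sum_{i\geq4}T_{z_i}.
\]
Then $f_X=F$ whenever $z_0=0$ and $\Delta=0$. Both $f_X$ and $\Delta$ are unchanged when every $z_i$ is replaced by $-1-z_i$. So the values of $f_X$ at integer points with $\Delta=0$ are exactly the values of $F$ described above.

The quadratic part of $f_X$ is positive definite on the span of the first three coordinates $z_1,z_2,z_3$. It is therefore positive definite in all the variables once $X\geq X_0$, say. At integer points with $\Delta\neq0$ we then have $f_X\geq\min f_{X_0}+X-X_0$, which exceeds $KN+J$ for large $X$. For such $X$, the polynomial $f_X$ is a triangular sum with cross terms whose truant lies in the stated interval. Finally, $\mu(f_X)\leq C+\sum_{0\leq i<j}|c_{ij}|\ll J^5$.
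\end{proof}

\section{Ternary cosets}\label{sec:cosets}
\noindent
Our reference for quaternion algebras is \cite{Vo}. Throughout this section, $P$ is a product of an odd number of distinct primes $p\equiv23\pmod{24}$. Modulo each of them, $2$ and $3$ are quadratic residues, while $-1$, $-3$ and $-6$ are not.

Let $B$ be the quaternion algebra over $\Q$ with $\mathbf i^2=-1$, $\mathbf j^2=-P$ and $\mathbf{ij}=-\mathbf{ji}$. It is ramified exactly at infinity and at the primes dividing $P$. Let $V$ be the space of pure quaternions and $L=\Z\mathbf i+\Z\mathbf j+\Z\mathbf{ij}$, which we identify with $\Z^3$. On $V$ the reduced norm is
\[
Q(x)=x_1^2+Px_2^2+Px_3^2,
\]
and $\alpha^2=-Q(\alpha)$ for $\alpha\in V$. We write $\langle\ ,\ \rangle$ for the bilinear form with $\langle x,x\rangle=Q(x)$. Fix a maximal order $\cO$ containing the order $\Z+L$. Their reduced discriminants are $P$ and $4P$, so $4\cO\subseteq\Z+L$.

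Call a positive integer $n$ {\it eligible} if $-n$ is a nonsquare in $\Q_p$ for every $p\mid P$. By the local-global principle for embedding quadratic fields in $B$, a positive integer is a value of $Q$ on $V$ if and only if it is eligible.

Let $q$ be the least power of $2$ exceeding $P^4$, and put
\[
D=4q\leq8P^4,\qquad\Lambda=D^{-1}L.
\]
We first show that the single denominator $D$ suffices for all eligible integers. The tool is the spectral argument that bounds the diameter of a graph of ideal classes; compare Pizer \cite{Pi} and Kirschmer and Voight \cite{KV}. For a fractional right $\cO$-ideal $I$, we write $\cO(I)$ for its left order.

\begin{lemma}\label{lem:brandt}
For every fractional right $\cO$-ideal $I$ there is $\gamma\in B^\times$ with $\nrd\gamma=q/\nrd I$ and $\gamma\,\cO(I)\gamma^{-1}\subseteq q^{-1}\cO$.
\end{lemma}

\begin{proof}
Let $I_1=\cO,I_2,\dots,I_\nu$ represent the right ideal classes, and let $w_i=\#\bigl(\cO(I_i)^\times/\{\pm1\}\bigr)\leq12$. The entry $\mathbf T_{ij}$ of the $q$-th Brandt matrix $\mathbf T$ counts the right ideals in the class of $I_i$ that are contained in $I_j$ and have reduced norm $q\nrd I_j$. Since $q$ is prime to $P$, the following facts hold (see \cite{Ei} and \cite[Chapters 25 and 41]{Vo}).
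\begin{itemize}
\item[(i)] $\mathbf T$ is self-adjoint for the inner product $x\cdot y=\sum w_ix_iy_i$.
\item[(ii)] The vector $\mathbf e=(1/w_i)_i$ is an eigenvector with eigenvalue $\sigma_1(q)$, and $\mathbf e\cdot\mathbf e=\varphi(P)/12$.
\item[(iii)] The eigenvalues of $\mathbf T$ on $\mathbf e^\perp$ are eigenvalues of the $q$-th Hecke operator on $S_2(\Gamma_0(P))$. By the Ramanujan bound \cite{De}, they have absolute value at most $\sigma_0(q)\sqrt q$.
\end{itemize}
Here $\sigma_s(q)$ is the sum of the $s$-th powers of the divisors of $q$. The standard basis vectors satisfy $\mathbf e_i\cdot\mathbf e=1$ and $\mathbf e_i\cdot\mathbf e_i=w_i$. Splitting them along $\mathbf e$ and $\mathbf e^\perp$ gives
\[
w_i\mathbf T_{i1}=(\mathbf T\mathbf e_1)\cdot\mathbf e_i\geq\frac{12q}{P}-12\sigma_0(q)\sqrt q.
\]
As $P\geq23$, we have $q=2^a$ with $a\geq19$, so $\sigma_0(q)=a+1\leq q^{1/4}$. Also $P<q^{1/4}$. Hence $\mathbf T_{i1}>0$ for every $i$.

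It follows that some $I'=\gamma I$ lies in $\cO$ and has reduced norm $q$. Then $q\gamma\,\cO(I)\gamma^{-1}=q\,\cO(I')=I'\overline{I'}\subseteq\cO$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $n$ be eligible.
\begin{itemize}
\item[(a)] There is $\alpha\in\Lambda$ with $Q(\alpha)=n$.
\item[(b)] Let $\ell\nmid2P$ be a prime modulo which $-n$ is a square, possibly zero. Then there are $\alpha_1,\alpha_2\in\Lambda$ of norm $n$ and $\gamma\in B^\times$ such that $\alpha_2=\gamma\alpha_1\gamma^{-1}$ and $\nrd\gamma=\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\alpha_0\in V$ of norm $n$. The right ideal $I=\cO+\alpha_0\cO$ has $\alpha_0\in\cO(I)$. Let $\gamma_2$ be given by Lemma \ref{lem:brandt} for $I$. Then $\alpha_2=\gamma_2\alpha_0\gamma_2^{-1}$ lies in $V\cap q^{-1}\cO\subseteq\Lambda$. This proves (a).

For (b), identify $\cO_\ell$ with $M_2(\Z_\ell)$ and write $I_\ell=gM_2(\Z_\ell)$. Then $\alpha_0$ preserves the lattice $g\Z_\ell^2$. Its characteristic polynomial $X^2+n$ has a root modulo $\ell$, so it also preserves a sublattice $g'\Z_\ell^2$ of index $\ell$. Let $I'$ be the right ideal which equals $g'M_2(\Z_\ell)$ at $\ell$ and agrees with $I$ at all other primes. Then $\alpha_0\in\cO(I')$ and $\nrd I'=\ell\nrd I$. Let $\gamma_1$ be given by Lemma \ref{lem:brandt} for $I'$, and take $\alpha_1=\gamma_1\alpha_0\gamma_1^{-1}$ and $\gamma=\gamma_2\gamma_1^{-1}$.
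\end{proof}

We now give two ways to represent an integer $n$ while missing an integer $N$. The first is local.

\begin{lemma}\label{lem:local}
Let $p\mid P$ be prime, let $e\geq1$, and let $n\not\equiv N\pmod{p^e}$. There is a residue class modulo $p^eP$ such that, for every $c$ in this class, $N-c$ is not a value of $Q$ on $V$, and $n-c$ is eligible if it is positive.
\end{lemma}

\begin{proof}
Write $N-n=p^s\delta$ with $p\nmid\delta$ and $s<e$. If $s$ is odd, require $c-N\equiv p^{s+1}\pmod{p^{s+2}}$. Suppose that $s$ is even. In the sum of Legendre symbols
\[
\sum_{x=1}^{p-1}\Bigl(\frac{x^2+\delta}{p}\Bigr)=-1-\Bigl(\frac{\delta}{p}\Bigr)\leq0
\]
at most two terms vanish, so the term for some $x$ equals $-1$. In this case require $c-N\equiv p^sx^2\pmod{p^{s+1}}$.

In both cases $c-N$ is a nonzero square in $\Q_p$, so $N-c$ is not a value of $Q$ on $V$. Also $c-n=(c-N)+p^s\delta$ is a nonsquare in $\Q_p$. Finally require $c-n\equiv-1\pmod{P/p}$, which makes $c-n$ a nonsquare at the other primes dividing $P$. The combined modulus divides $p^eP$.
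\end{proof}

The second way is global. For $t\in\{3,6\}$, let $\cU_t$ be the set of positive integers all of whose prime factors split in $\Q(\sqrt{-t})$, and put
\[
\cE_t=\{tu^2:u\in\cU_t\}.
\]
The split primes are those congruent to $1$ modulo $3$ when $t=3$, and to $1,5,7$ or $11$ modulo $24$ when $t=6$. In particular, the elements of $\cU_t$ are prime to $6P$.

Sets of this kind are familiar as spinor exceptions of ternary forms \cite{JP,SP}; see \cite{KK} for spinor genera of lattice cosets. The reciprocity law behind them, which Colliot-Th\'el\`ene and Xu \cite{CX} interpret as a Brauer--Manin obstruction, also drives the next proof. What matters for us is that the modulus is independent of $n$ and $N$.

\begin{lemma}\label{lem:global}
Let $M$ be a positive multiple of $D(6P)^6$ and let $t\in\{3,6\}$. If $N\in\cE_t$ and $n\notin\cE_t$ is eligible, then there is $\alpha\in\Lambda$ of norm $n$ such that $\alpha+ML$ contains no vector of norm $N$.
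\end{lemma}

\begin{proof}
Suppose, to the contrary, that for every $\alpha\in\Lambda$ of norm $n$ there is $\beta\in\alpha+ML$ of norm $N$. Such $\alpha$ exist by Lemma \ref{lem:rep}(a). Since $\langle\Lambda,L\rangle\subseteq D^{-1}\Z$, each such pair satisfies
\begin{equation}\label{eq:close}
n\equiv\langle\alpha,\beta\rangle\equiv N\pmod{(6P)^6}.
\end{equation}
Let $S$ be the set of primes dividing $6P$. For $p\in S$ we have $\ord_pN\leq1$, so $n/N\in1+p^5\Z_p$. Thus $n=\rho_p^2N$ with $\rho_p\in1+p^4\Z_p$.

We claim that there is a prime $\ell\notin S$, inert in $\Q(\sqrt{-t})$, modulo which $-n$ is a square. If $nt$ is not a square, then Dirichlet's theorem gives infinitely many $\ell$ with $(\frac{-n}{\ell})=1$ and $(\frac{-t}{\ell})=-1$. Otherwise $n=tu^2$ for a positive integer $u\notin\cU_t$. Here $u$ is prime to $6P$, because $\ord_pn\leq1$ for $p\in S$. So any prime factor $\ell$ of $u$ that does not split has the required properties.

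Take $\alpha_1,\alpha_2,\gamma$ from Lemma \ref{lem:rep}(b) for this $\ell$, and choose $\beta_i\in\alpha_i+ML$ of norm $N$.

For a prime $p$, any two vectors $a,b\in V\otimes\Q_p$ of norm $N$ are conjugate, say $b=\delta a\delta^{-1}$ with $\delta\in B_p^\times$. Define $\chi_p(a,b)$ to be the Hilbert symbol $(\nrd\delta,-t)_p$. The element $\delta$ is determined up to $\Q_p[a]^\times$, whose reduced norms have the form $x^2+ty^2$ and hence have trivial symbol. So $\chi_p$ is well defined, and $\chi_p(a,c)=\chi_p(a,b)\chi_p(b,c)$. By the Skolem--Noether theorem, $\beta_1$ and $\beta_2$ are conjugate under an element of $B^\times$. Its reduced norm is positive, so Hilbert reciprocity gives
\begin{equation}\label{eq:product}
\prod_p\chi_p(\beta_1,\beta_2)=1.
\end{equation}

Let $p\notin S$. If $p$ splits in $\Q(\sqrt{-t})$, then $\chi_p$ is trivial. Otherwise $p\nmid N$, and $\Z_p[\sqrt{-N}]$ is a discrete valuation ring. Both $\beta_i$ lie in $\cO_p\cong M_2(\Z_p)$, and each makes $\Z_p^2$ a free module of rank one over this ring. They are therefore conjugate under $\mathrm{GL}_2(\Z_p)$, and again $\chi_p(\beta_1,\beta_2)=1$.

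Let $p\in S$. The vectors $a_i=\alpha_i/\rho_p$ have norm $N$, and $\chi_p(a_1,a_2)=(\ell,-t)_p$. By \eqref{eq:close} we have $\langle a_i,\beta_i\rangle\in N(1+p^4\Z_p)$, whence
\[
\nrd(a_i+\beta_i)=2N+2\langle a_i,\beta_i\rangle\in4N(1+p^3\Z_p)\subseteq t\,\Q_p^{\times2}.
\]
Since $(a_i+\beta_i)a_i=\beta_i(a_i+\beta_i)$, it follows that $\chi_p(a_i,\beta_i)=(t,-t)_p=1$. Thus $\chi_p(\beta_1,\beta_2)=(\ell,-t)_p$.

Now \eqref{eq:product} reads $\prod_{p\in S}(\ell,-t)_p=1$. But by Hilbert reciprocity this product equals $(\ell,-t)_\ell=-1$, a contradiction.
\end{proof}

\section{Bounded norm}\label{sec:norm}
\noindent
Large truants will come from intersecting $\cE_6$ with a translate of $\cE_3$. For $h\geq1$ put
\[
\cN_h=\cE_6\cap(\cE_3+3h)=\{6u^2:\ 2u^2-v^2=h,\ u\in\cU_6,\ v\in\cU_3\}.
\]
Theorems \ref{thm:main} and \ref{thm:eff} both follow from the next statement.

\begin{theorem}\label{thm:precise}
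Let $h\geq1$. Let $P$ be a product of an odd number of distinct primes $p\equiv23\pmod{24}$, modulo each of which $1,2,\dots,3h$ are nonzero quadratic residues. Let $H\geq P$ be an integer, let $p^{e_p}$ be the largest power of $p$ not exceeding $H$, and put $R=\prod_{p\mid P}p^{e_p}$.

There is a positive integer $K$, depending only on $H$, with the following property. Whenever $N$ is the least element of $\cN_h$ in some residue class modulo $R$, there is a triangular sum with cross terms $f$ with $\mu(f)\ll H^{235}$ whose truant $\tau$ satisfies $KN\leq\tau<K(N+1)$.
\end{theorem}

\noindent
For $h=1$ the condition on quadratic residues holds automatically.

\begin{remark}\rm
The growth of $\max\cY_m$ may be faster still. We use only that $\cN_1$ has $O(\log X)$ elements up to $X$. If it has $O((\log\log X)^A)$ such elements for some $A$, then the proof of Theorem \ref{thm:main} gives $\max\cY_m>\exp\exp(m^{\kappa'\log m/\log\log m})$ for some $\kappa'>0$ and all large $m$. One would guess such sparseness by treating $u$ and $v$ as random integers, but we cannot prove it.
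\end{remark}

The plan of the proof is as follows. We collect all polynomials $Q(\alpha+Mx)+c$ of small height which are nonnegative and miss $N$. By Lemma \ref{lem:local}, they represent every nonnegative integer outside the class of $N$ modulo $R$. By Lemma \ref{lem:global}, they represent every nonnegative integer inside this class which is not in $\cN_h$. Proposition \ref{prop:union} then merges them into a single sum.

Each prime power $p^{e_p}$ is handled by its own polynomials. This is why the norm is polynomial in $H$, although $R$ can be as large as a power of $H^{\log H/\log\log H}$. We finish by showing that $\cN_1$ meets many classes modulo $R$, so that it must reach some of them very late. Delaying the first solution of a Pell equation by a congruence is a familiar device; see for instance \cite{La}.

\section{Proof}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
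We use the notation of Section \ref{sec:cosets} and put $M=D(6P)^6H\ll H^{11}$. Note that $3h<P\leq H$. Consider the polynomials
\[
g_{\alpha,c}(x)=Q(\alpha+Mx)+c=M^2Q(x)+2\langle M\alpha,x\rangle+Q(\alpha)+c,
\]
where $\alpha\in\Lambda$, $Q(\alpha)\in\Z$, $c\in\Z$ and $|c|\leq H^2$. The set of values of $g_{\alpha,c}$ depends only on $c$ and on the coset $\alpha+ML$. We may therefore represent each coset by the vector $\alpha$ with coordinates in $[0,M)$. This leaves $O((DM)^3H^2)=O(H^{47})$ polynomials. They have the shape required in Proposition \ref{prop:union}, with coefficients $O(PM^2)=O(H^{23})$.

Let $\cG$ consist of those which are nonnegative on $\Z^3$ and do not represent $N$. We claim that every integer $n$ with $0\leq n<N$ is represented by a member of $\cG$.

Suppose first that $n\not\equiv N\pmod{p^{e_p}}$ for some $p\mid P$. Lemma \ref{lem:local} gives a residue class for $c$ with modulus $p^{e_p}P\leq H^2$. Choose $c$ in this class with
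\[
0\leq c<H^2\quad\text{if }n\geq H^2,\qquad n-H^2\leq c<n\quad\text{if }n<H^2.
\]
Then $n-c$ is eligible, so it equals $Q(\alpha)$ for some $\alpha\in\Lambda$. The polynomial $g_{\alpha,c}$ represents $n$ but not $N$. If $n\geq H^2$, it is nonnegative because $c\geq0$. If $n<H^2$, then $Q(\alpha)\leq H^2$, and for $x\neq0$ we have $\sqrt{Q(\alpha+Mx)}\geq M-H\geq H$. In that case the least value of $g_{\alpha,c}$ is $n\geq0$.

Suppose next that $n\equiv N\pmod R$. Write $N=6u^2=3v^2+3h$ with $u\in\cU_6$ and $v\in\cU_3$. Modulo each $p\mid P$, both $n\equiv6u^2$ and $n-3h\equiv3v^2$ are nonzero quadratic residues. None of $0,-1,\dots,-3h$ is a nonzero quadratic residue, so $n>3h$. Hence $n$ and $n-3h$ are both eligible. By the minimality of $N$ we have $n\notin\cN_h$, which leaves two possibilities.
\begin{itemize}
\item If $n\notin\cE_6$, apply Lemma \ref{lem:global} with $t=6$ to $n$ and $N$, and take $c=0$.
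\item If $n-3h\notin\cE_3$, apply it with $t=3$ to $n-3h$ and $N-3h$, and take $c=3h$.
\end{itemize}
In either case we get a nonnegative $g_{\alpha,c}$ which represents $n$ but not $N$. This proves the claim.

Let $J=C_0H^{47}$, where $C_0$ is a sufficiently large absolute integer constant, and list $\cG$ as $g_1,\dots,g_J$, with repetitions. Proposition \ref{prop:union} gives the theorem with $K=2J+1$.
\end{proof}

We now study $\cN_1$. The positive solutions of $2u^2-v^2=1$ are given by
\[
v_k+u_k\sqrt2=(1+\sqrt2)^k,\qquad k=1,3,5,\dots.
\]
With $\xi=3+2\sqrt2$, every element of $\cN_1$ is thus one of the numbers
\begin{equation}\label{eq:Nk}
N_k=6u_k^2=\tfrac34\bigl(\xi^k+\xi^{-k}+2\bigr)>\exp(k).
\end{equation}

\begin{lemma}\label{lem:cube}
If $k$ is a power of $3$, then $N_k\in\cN_1$.
\end{lemma}

\begin{proof}
We have $u_1=v_1=1$. Suppose that $u=u_k\in\cU_6$ and $v=v_k\in\cU_3$. These integers are prime to $6$ and to each other. Cubing $v+u\sqrt2$ gives
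\[
u_{3k}=u(2u^2+3v^2),\qquad v_{3k}=v(v^2+6u^2)=v(4v^2+3).
\]
A prime dividing $2u^2+3v^2$ does not divide $6v$, and modulo it $-6\equiv(2u/v)^2$. A prime dividing $4v^2+3$ does not divide $6$, and modulo it $-3\equiv(2v)^2$. Hence $u_{3k}\in\cU_6$ and $v_{3k}\in\cU_3$.
\end{proof}

For nonzero $x\in\Z_p$, write $[x]_p=p^{\ord_px}$.

\begin{lemma}\label{lem:distinct}
If $p\equiv23\pmod{24}$ is prime and $j>j'\geq0$, then
\[
[N_{3^j}-N_{3^{j'}}]_p\leq324^p\,[j-j']_p.
\]
\end{lemma}

\begin{proof}
Choose a square root of $2$ in $\Z_p$, so that $\xi\in\Z_p^\times$. For $\lambda\in\{\xi,9\}$ and $s\geq1$ we have
\[
[\lambda^s-1]_p\leq[\lambda^{s(p-1)}-1]_p=[\lambda^{p-1}-1]_p\,[s]_p.
\]
Clearly $[9^{p-1}-1]_p<9^p$. The algebraic integer $\xi^{p-1}-1$ divides its norm, which is a nonzero integer of absolute value less than $6^p$. So $[\xi^{p-1}-1]_p<6^p$.

Put $k=3^j$ and $k'=3^{j'}$. By \eqref{eq:Nk},
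\[
N_k-N_{k'}=\tfrac34\,\xi^{-k}(\xi^{k-k'}-1)(\xi^{k+k'}-1).
\]
Therefore
\[
[N_k-N_{k'}]_p\leq36^p\,[k^2-k'^2]_p=36^p\,[9^{j-j'}-1]_p\leq324^p\,[j-j']_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be large, and put $y=(\log m)/2000$ and $H=\lfloor\exp(8y)\rfloor$. Let $P$ be the product of the primes $p\leq y$ with $p\equiv23\pmod{24}$, omitting one if necessary so that their number $\omega$ is odd. By the prime number theorem for arithmetic progressions,
\[
\omega\sim\frac{y}{8\log y},\qquad\log P\sim\frac y8.
\]
In particular $P\leq H$, and Theorem \ref{thm:precise} applies with $h=1$. For each $p\mid P$ we have $p^{e_p}>H/y\geq\exp(7y)$, while $324^p\leq\exp(6y)$.

Suppose that $N_{3^j}\equiv N_{3^{j'}}\pmod R$ with $j>j'$. Lemma \ref{lem:distinct} gives $[j-j']_p\geq\exp(y)$ for every $p\mid P$, and so
\[
j-j'\geq W:=\lfloor\exp(\omega y)\rfloor.
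\]
By Lemma \ref{lem:cube}, the set $\cN_1$ therefore meets at least $W$ residue classes modulo $R$. Take its least element in each of them. These are numbers $N_k$ with distinct odd indices $k$, and at most $W/2$ of the indices are smaller than $W$. By \eqref{eq:Nk}, at least $W/2$ of the chosen elements exceed $\exp(W)$.

For each of these, Theorem \ref{thm:precise} provides a sum $f$ with
\[
\mu(f)\ll H^{235}\leq m^{0.94}.
\]
Since $K$ is the same for all of them, their truants are distinct, and all exceed $\exp(W)$. When $m$ is large in terms of $d$ we have $d\mu(f)+d-1\leq m$. By Lemma \ref{lem:necessary}, every test set for $\cZ$ in norm $m$ then contains at least $W/2$ integers larger than $\exp(W)$. Finally,
\[
\log W\sim\frac{y^2}{8\log y}\sim\frac{(\log m)^2}{3.2\cdot10^7\,\log\log m},
\]
so $W/2\geq\Phi(m)$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
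Given $h$, find a prime $P\equiv-1\pmod{8\cdot(3h)!}$. Then $P\equiv23\pmod{24}$, and by quadratic reciprocity $1,\dots,3h$ are nonzero quadratic residues modulo $P$. Take $H=P$.

Suppose that $\cN_h$ is nonempty, with least element $N$. Theorem \ref{thm:precise} gives a nonuniversal sum with truant at least $N$ and norm at most $C_1P^{235}$, where $C_1$ is an absolute integer constant. Hence $N\leq\Psi(C_1P^{235})$. To decide whether $\cN_h$ is empty, it thus suffices to examine the finitely many solutions of $2u^2-v^2=h$ with $6u^2\leq\Psi(C_1P^{235})$.
\end{proof}

\end{document}
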